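\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ulim}[2]{#1\,\text{-}\!\lim_{#2\in\N}}

\begin{document}
\title{A short proof of the finite index criterion for $N$-rigidity
groups\footnote{MSC classes: 37A45 (primary), 47A35, 05D10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cp_{\leq N}$ be the group of integer polynomials of degree at most $N$
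vanishing at $0$. A subgroup $G\subset\cp_{\leq N}$ is an $N$-rigidity group
if, for some unitary operator $U$ and some idempotent ultrafilter $p$, the
weak limit of $U^{P(n)}$ along $p$ is $Id$ for $P\in G$ and $0$ for
$P\in\cp_{\leq N}\setminus G$. Bergelson, Kasjan and Lema\'nczyk proved that a
subgroup containing a polynomial of degree $N$ is an $N$-rigidity group
exactly when its index is finite. We give a short, self-contained proof. One
identity for limits along ultrafilters yields the necessity of finite index
and, with Ellis' lemma, reduces the sufficiency to prescribing the digits of a
random real number. The same argument confirms the conjecture of these authors
that their Hilbert space decomposition fails for the family of all monomials.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the patterns of rigidity and mixing which the polynomial
powers of a unitary operator can display along an idempotent ultrafilter. Our
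purpose is to give a short proof of the classification of these patterns found
in~\cite{BKL}.

Let $\N=\{1,2,\ldots\}$, let $\cp$ be the additive group of all $P\in\Z[x]$
with $P(0)=0$, and let $\cp_{\leq N}$ consist of its elements of degree at
most $N$. For a unitary operator $U$ on a Hilbert space $\ch\neq\{0\}$, an
ultrafilter $p\in\beta\N$ and $P\in\cp$, we write
$$W_p(P):=\ulim{p}{n}U^{P(n)},$$
the limit being taken in the weak operator topology. When $p$ is an
idempotent, $W_p(P)$ is known to be an orthogonal projection \cite{Be},
\cite{BFM}. The two extreme cases are rigidity, $W_p(P)=Id$, and mixing,
$W_p(P)=0$. A subgroup $G\subset\cp_{\leq N}$ is called an $N$-{\em rigidity
group} if there are $U$ and an idempotent $p$ such that
\begin{equation}\label{def}
W_p(P)=\un_G(P)\,Id\quad\mbox{for all }P\in\cp_{\leq N}.
\end{equation}
The main result of Bergelson, Kasjan and Lema\'nczyk is the following.

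\begin{ThA}[{\cite[Theorem E]{BKL}}]
Let $N\geq1$ and let $G$ be a subgroup of $\cp_{\leq N}$ containing a
polynomial of degree $N$. Then $G$ is an $N$-rigidity group if and only if the
index of $G$ in $\cp_{\leq N}$ is finite.
\end{ThA}

In \cite{BKL}, the necessity of finite index is deduced from a Hilbert space
decomposition theorem, which rests on the projection theorem just mentioned
and on a van der Corput lemma. The sufficiency is proved in two stages. First,
$G$ is encoded by a coupling of cyclic groups, and a Morse cocycle over an
odometer is built so as to produce the required limits along an ordinary
sequence. Then an IP-set is extracted from this sequence by a recursive
selection and a diagonal argument \cite[Proposition 1.7]{BKL}, and the IP-set
provides $p$.

The closest later work is that of Zelada, which gives alternatives to the
first stage. In \cite[Section 3]{Z1} he used an explicit random series of the
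form $\sum_t\sum_j x_j\,\omega(t)/n_t^j$ to prescribe rigidity or mixing for
linearly independent polynomials. In \cite[Theorem 1.8]{Z2} he realized
arbitrary subgroups, for much more general sequences, by a random construction
based on the annihilator of the subgroup and on Weyl's equidistribution
theorem. These results concern ordinary convergence, for which the index is no
obstruction. To obtain Theorem~A from them, one still has to pass to an
idempotent and to prove the necessity. Applications of Theorem~A to multiple
recurrence can be found in~\cite{BZ}.

We derive both implications from one identity. If $P_h(x):=P(x+h)-P(h)$, then
$$W_{p+q}(P)=\ulim{q}{h}U^{P(h)}W_p(P_h).$$
With $q=p$, it shows that a rigidity group containing $P$ contains some $P_h$,
hence also $P_h-P$, whose degree is lower by one. This is the whole proof of
necessity. In the other direction, it shows that if $m\cp_{\leq N}\subset G$,
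then the ultrafilters which contain $m\N$ and satisfy~(\ref{def}) form a
closed semigroup. So it is enough to find {\em one} such ultrafilter,
idempotent or not, and no IP-set has to be constructed. To find it, we let $U$
be multiplication by $e^{2\pi i\xi}$, where the base $m$ digits of $\xi$ spell
out independent random characters of $\cp_{\leq N}/G$. The only non-elementary
tool is Ellis' lemma.

The ingredients have precedents. The series defining $\xi$ is a variant of the
one in \cite{Z1}, and the annihilator of $G$ is used in both \cite{BKL} and
\cite{Z2}. Differencing a polynomial along an idempotent goes back to
\cite{Be}, \cite{BFM}, and our semigroup computation is a two-ultrafilter
version of the one in \cite[Lemma 1.6]{BKL}. Looking for an idempotent inside
a closed subsemigroup is a standard device \cite{HS}. What is new here is the
observation that the identity above replaces both the decomposition theorem
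and the selection of an IP-set.

Two further results follow quickly from the same lemmas. The first is known.

\begin{ThB}[{\cite[Theorem G]{BKL}}]
For each subgroup $G\subset\cp_{\leq N}$ there are a unitary operator $U$ and
an idempotent $p$ with $G=\{P\in\cp_{\leq N}:\:W_p(P)=Id\}$.
\end{ThB}

The decomposition theorem \cite[Theorem A]{BKL} splits $\ch$ into invariant
subspaces on each of which every $W_p(P)$, $P\in\cp_{\leq N}$, is $0$ or $Id$.
It is conjectured in \cite[Section 2.1]{BKL} that such a splitting need not
exist for the family of all monomials. The second result, which we have not
found in the literature, confirms this.

\begin{ThC}
There are a unitary operator $U$ on a Hilbert space $\ch\neq\{0\}$ and an
idempotent $p$ such that no non-zero $g\in\ch$ satisfies
$W_p(x^j)g\in\{0,g\}$ for all $j\geq1$.
\end{ThC}

Section~\ref{s1} recalls the standard facts on ultrafilters and verifies the
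identity. Theorem~A is proved in Section~\ref{s2}. Theorems~B and~C, which
play no role in that proof, are treated in Section~\ref{s3}.

\section{Ultrafilters and $p$-limits}\label{s1}

The space $\beta\N$ of ultrafilters on $\N$ is a compact Hausdorff space in
which the sets $\{p:\:A\in p\}$, $A\subset\N$, are clopen. It is a semigroup
under the operation
$$A\in p+q\iff\{h\in\N:\:A-h\in p\}\in q,$$
where $A-h=\{n\in\N:\:n+h\in A\}$.\footnote{This is the convention of
\cite{BKL}. In \cite{HS} the summands are written in the opposite order, which
does not affect the idempotents.} We use two textbook facts
\cite[Chapters 2--4]{HS}.
\begin{itemize}
\item For a sequence $(z_n)$ in a compact Hausdorff space, $\ulim{p}{n}z_n$
exists and depends continuously on $p$, and
$$\ulim{(p+q)}{n}z_n=\ulim{q}{h}\Bigl(\ulim{p}{n}z_{n+h}\Bigr).$$
\item (Ellis' lemma \cite{El}.) Every non-empty closed subsemigroup of
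$\beta\N$ contains an idempotent, that is, an element $p$ with $p+p=p$.
\end{itemize}
The first fact applies to the set of contractions of $\ch$ with the weak
operator topology, in which multiplication is separately continuous.

For $P\in\cp$ and $h\in\N$, the polynomial $P_h(x)=P(x+h)-P(h)$ belongs to
$\cp$ and has the same degree as $P$. By the binomial formula,
\begin{gather}
\mbox{$\deg(P_h-P)=\deg P-1$ whenever $\deg P\geq2$,}\label{deg}\\
\mbox{all coefficients of $P_h-P$ are divisible by $h$.}\label{div}
\end{gather}

\begin{Lemma}\label{identity}
For every unitary operator $U$, all $p,q\in\beta\N$ and all $P\in\cp$,
$$W_{p+q}(P)=\ulim{q}{h}U^{P(h)}W_p(P_h).$$
\end{Lemma}
\begin{proof}
We have $U^{P(n+h)}=U^{P(h)}U^{P_h(n)}$. Take the $p$-limit in $n$ and then
the $q$-limit in $h$.
\end{proof}

\section{Classification of $N$-rigidity groups}\label{s2}

\subsection{Rigidity groups have finite index (first half of Theorem~A)}

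Assume that (\ref{def}) holds with $p+p=p$, and let $P\in G$ have degree
$d\geq2$. By Lemma~\ref{identity},
$$Id=W_p(P)=\ulim{p}{h}U^{P(h)}W_p(P_h),$$
so $W_p(P_h)\neq0$ for some $h\in\N$. By~(\ref{def}), $P_h\in G$. Thus $G$
contains $P_h-P$, which has degree $d-1$ by~(\ref{deg}). Starting from a
polynomial of degree $N$, we find in $G$ polynomials of each of the degrees
$N,N-1,\ldots,1$. They are linearly independent, so $G$ has finite index in
$\cp_{\leq N}\cong\Z^N$.\qed

\subsection{Construction of the operator}

We begin with a form of the classical interpolation property of lacunary
sequences.

\begin{Lemma}\label{digits}
Let $m\geq2$ and let $(r_k)\subset\N$ be such that the ratios $r_{k+1}/r_k$
are multiples of $m$ and tend to infinity. Let $f_1,f_2,\ldots$ be measurable
functions on a space $\Omega$ with values in the $m$th roots of unity. Then
there is a measurable $u:\Omega\to\bs^1$ such that $u^{r_k}/f_k\to1$
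uniformly.
\end{Lemma}
\begin{proof}
Write $f_k=e^{2\pi id_k/m}$ with $d_k:\Omega\to\{0,\ldots,m-1\}$, and set
$$\xi=\sum_{l\geq1}\frac{d_l}{mr_l},\qquad u=e^{2\pi i\xi}.$$
In the series for $r_k\xi$, the terms with $l<k$ are integers, the $k$th term
is $d_k/m$, and the remaining terms add up to at most $2r_k/r_{k+1}$, which
tends to $0$.
\end{proof}

We also note that, on a probability space,
\begin{equation}\label{bessel}
\begin{array}{l}
\mbox{if the functions $g_t$ are pairwise orthogonal and $|g_t|\leq1$, then}\\
\mbox{the operators of multiplication by $g_t$ on $L^2$ tend weakly to $0$.}
\end{array}
\end{equation}
Indeed, $\int g_t\phi\to0$ for $\phi\in L^2$ by Bessel's inequality, hence for
$\phi\in L^1$ by density, in particular for a product of two $L^2$ functions.

\begin{Prop}\label{operator}
Let $m\geq2$ and let $G$ be a subgroup with
$m\cp_{\leq N}\subset G\subset\cp_{\leq N}$. Let $(n_t)\subset m\N$ satisfy
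$n_t^{N+1}\mid n_{t+1}$ for all $t$. Then there is a unitary operator $U$ on a
separable Hilbert space $\ch\neq\{0\}$ such that
$$U^{P(n_t)}\to\un_G(P)\,Id\quad\mbox{weakly, for all }P\in\cp_{\leq N}.$$
\end{Prop}
\begin{proof}
Let $K$ be the finite group of those characters of $\cp_{\leq N}$ which are
trivial on $G$. Their values are $m$th roots of unity. Equip $\Omega=K^{\N}$
with the product of the uniform measures, and put
$f_{t,P}(\omega)=\omega_t(P)$. In the sequence
$$n_1,\;n_1^2,\;\ldots,\;n_1^N,\;n_2,\;n_2^2,\;\ldots,\;n_2^N,\;n_3,\;\ldots$$
the term following $n_t^j$ is a multiple of $n_t\cdot n_t^j$. So
Lemma~\ref{digits} gives $u:\Omega\to\bs^1$ with $u^{n_t^j}/f_{t,x^j}\to1$
uniformly as $t\to\infty$, for $j=1,\ldots,N$. Both $u^{P(n_t)}$ and $f_{t,P}$
are homomorphisms in the variable $P$, whence
$$u^{P(n_t)}/f_{t,P}\to1\quad\mbox{uniformly, for each }P\in\cp_{\leq N}.$$
Let $U$ be multiplication by $u$ on $\ch=L^2(\Omega)$. If $P\in G$, then
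$f_{t,P}=1$ and $U^{P(n_t)}\to Id$. If $P\notin G$, then
$\sum_{\chi\in K}\chi(P)=0$. The functions $f_{t,P}$, $t\geq1$, are then
independent with mean zero, hence orthogonal, and $U^{P(n_t)}\to0$
by~(\ref{bessel}).
\end{proof}

\subsection{From a sequence to an idempotent (second half of Theorem~A)}

For Theorem~A, the next lemma is needed only with $\cq=\cp_{\leq N}$ and
$E(P)=\un_G(P)\,Id$.

\begin{Lemma}\label{semigroup}
Let $\cq$ be $\cp_{\leq N}$ or $\cp$, let $m\in\N$ and let $U$ be a unitary
operator on $\ch$. For $P\in\cq$, let $E(P)$ be a projection on $\ch$ which
depends only on the coefficients of $P$ modulo $m$. Then
$$S=\{p\in\beta\N:\:m\N\in p\mbox{ and }W_p(P)=E(P)\mbox{ for all }P\in\cq\}$$
is a closed set and $S+S\subset S$.
\end{Lemma}
\begin{proof}
The set $S$ is closed because each map $p\mapsto W_p(P)$ is continuous. Let
$p,q\in S$ and $P\in\cq$. For $h\in m\N$ we have $m\N-h=m\N\in p$ and,
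by~(\ref{div}), $W_p(P_h)=E(P_h)=E(P)$. Since $m\N\in q$, it follows that
$m\N\in p+q$ and, by Lemma~\ref{identity},
$$W_{p+q}(P)=\ulim{q}{h}U^{P(h)}E(P)=E(P)^2=E(P).$$
Thus $p+q\in S$.
\end{proof}

Assume now that $G$ has finite index, and choose $m\geq2$ with
$m\cp_{\leq N}\subset G$. Let $U$ be given by Proposition~\ref{operator} for
$n_t=m^{(N+1)^t}$. Lemma~\ref{semigroup} applies to $E(P)=\un_G(P)\,Id$, and
the resulting set $S$ is non-empty: it contains every non-principal
ultrafilter to which $\{n_t:\:t\geq1\}$ belongs. By Ellis' lemma, $S$ contains
an idempotent $p$. This $p$ satisfies~(\ref{def}), and Theorem~A is
proved.\qed

\begin{Remark}
For this choice of $(n_t)$, the number $\xi$ of Lemma~\ref{digits} is written
directly in base $m$. Its digit in position $j(N+1)^t+1$ records
$\omega_t(x^j)$, for $t\geq1$ and $1\leq j\leq N$, and all other digits are
zero. Multiplication by $n_t^j$ brings that digit to the first place after the
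point, where it is followed by a long block of zeros.
\end{Remark}

\section{Two further applications}\label{s3}

\subsection{Groups of global rigidity (proof of Theorem~B)}

For $m\geq2$ put $G_m=G+m\cp_{\leq N}$. Then $\bigcap_mG_m=G$, since no
non-zero element of the finitely generated Abelian group $\cp_{\leq N}/G$ is
divisible by every $m$. Define $n_1=1$ and $n_{t+1}=(t+1)n_t^{N+1}$, so that
$m\mid n_t$ for $t\geq m$. Proposition~\ref{operator}, applied to $G_m$ and
$(n_t)_{t\geq m}$, gives an operator $U_m$. Let $S_m$ be the set which
Lemma~\ref{semigroup} associates with $U_m$ and $E(P)=\un_{G_m}(P)\,Id$. A
non-principal ultrafilter containing $\{n_t:\:t\geq1\}$ lies in every $S_m$.
Hence $\bigcap_mS_m$ is a non-empty closed semigroup and contains an
idempotent $p$. For $U=\bigoplus_mU_m$ and $P\in\cp_{\leq N}$ we get
$W_p(P)=\bigoplus_m\un_{G_m}(P)\,Id$, which is the identity exactly when
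$P\in G$.\qed

\subsection{No decomposition for all monomials (proof of Theorem~C)}

Let $\Omega=\{0,1\}^{\N}\times\{-1,1\}^{\N\times\N}$, with independent
uniformly distributed coordinates $y_j$ and $\vep_{t,j}$. Put $n_t=2^{t!}$ and
list the numbers $n_t^j$, $1\leq j\leq t$, in increasing order. The term
following $n_t^j$ is $n_t^{j+1}$. So Lemma~\ref{digits}, with $m=2$, gives
$u:\Omega\to\bs^1$ such that $u^{n_t^j}/\vep_{t,j}^{y_j}\to1$ uniformly as
$t\to\infty$, for each $j$. Consequently, for $P=\sum_ja_jx^j\in\cp$,
$$u^{P(n_t)}/F_t\to1\quad\mbox{uniformly, where }
F_t=\prod_j\vep_{t,j}^{a_jy_j}.$$
Let $U$ be multiplication by $u$ on $L^2(\Omega)$, and let $E(P)$ be
multiplication by the indicator of
$$A_P=\{(y,\vep)\in\Omega:\:a_jy_j\mbox{ is even for all }j\}.$$
On $A_P$ we have $F_t=1$. The functions $F_t\un_{\Omega\setminus A_P}$,
$t\geq1$, are pairwise orthogonal, as one sees by integrating first in $\vep$.
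By~(\ref{bessel}), $U^{P(n_t)}\to E(P)$ weakly.

Since $E(P)$ depends only on $P$ modulo $2$, Lemma~\ref{semigroup} applies
with $\cq=\cp$ and $m=2$. As before, $S$ is non-empty, so there is an
idempotent $p$ with $W_p(P)=E(P)$ for all $P\in\cp$. In particular, $W_p(x^j)$
is multiplication by $1-y_j$. Suppose that $W_p(x^j)g\in\{0,g\}$ for all $j$.
Then for each $j$ there is $c_j\in\{0,1\}$ such that $g$ vanishes almost
everywhere outside $\{y_j=c_j\}$. The intersection of these sets has measure
zero, so $g=0$.\qed

\end{document}
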